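\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RS}{\mathrm{RS}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Bifurcations via generating functions]
{Bifurcations of symmetric periodic orbits via generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kim and Kwon used local equivariant Lagrangian Rabinowitz Floer homology
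to show that an index jump along a family of symmetric periodic orbits creates
new symmetric periodic orbits. We prove their theorem, with its assertions on
simplicity, smooth families and indices, by applying the classical Morse
inequalities to a function of $n$ variables, where $n$ is the number of degrees
of freedom. As an example we look at period doubling, where two bifurcating
chords lie on a single orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-degenerate periodic orbit of a Hamiltonian system continues uniquely when
a parameter is varied. Where it degenerates, other orbits may branch off, and
one would like to predict this from the linearized flow alone. In reversible
systems the question is most often asked for symmetric orbits, half of which is
a chord with ends on the fixed point set of the involution. A well-known
instance is H\'enon's family $g$ in Hill's lunar problem, from which two new
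families of symmetric orbits emerge \cite{Henon}.

Motivated by this family, Kim, Kim and Kwon \cite{KKK} proved that a jump of the
Robbin--Salamon index of the chord forces a bifurcation. They also gave a
criterion for the new orbits to be simple and, in the non-degenerate case, found
two smooth branches with prescribed indices. Their proof rests on the
construction and invariance of local equivariant Lagrangian Rabinowitz Floer
homology, and on a theorem about limit sets of families of chords \cite{BFvK}.
In their introduction they point to two other routes, without carrying them out:
a saddle point reduction of the action functional, and Morse theory for the free
period Lagrangian action when the Hamiltonian is fiberwise convex.

Related criteria are known in other settings. Deng and Xia \cite{DX} treat fixed
points of Hamiltonian maps by generating functions. Ciriza and Pejsachowicz
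\cite{CP} show, using generating families, that a non-zero Maslov index along a
branch of Lagrangian intersections implies bifurcation; see
\cite[Section~5]{GPW} for an equivariant local version. Lu \cite{Lu} studies
trajectories of fixed duration between affine Lagrangian subspaces by
variational methods. Jo and Lee \cite{JL} compute the local Floer complexes of
model bifurcations in dimension four.

In this note we give a short proof of the whole of the main theorem of
\cite{KKK}. Flowing the boundary Legendrian along the Reeb flow produces a
Lagrangian submanifold, and chords are its intersection points with the fixed
point set of the involution. This takes care of the unknown period and of the
energy constraint at once. A single Darboux chart, independent of the parameter,
then turns the chords into the critical points of a function on a ball in $\R^n$.
Apart from calculus and Sard's theorem, we use only the axioms of the Maslov
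index and the Morse inequalities on $\R^n$. No function space, homology of chords
or continuation theorem is needed.

The ingredients are classical, and the closest precedents are \cite{CP,DX}.
Treating Hamiltonian boundary value problems as Lagrangian intersections goes
back to Weinstein \cite{Weinstein}, and their reduction to a local generating
function is described by McLachlan and Offen \cite{MO}. The relation between
Maslov and Morse indices of generating functions is found in Viterbo
\cite{Viterbo}. Perturbing an isolated critical point without moving two
sublevel sets is an idea of Gromoll and Meyer \cite{GM}. What we contribute is
their combination into a complete proof. The special cases that we need are
proved below.

\section{Statement of the results}

\subsection{Setup}\label{sec:setup}
We work in the setting of \cite{KKK}. Let $f$ be an involution of an
$n$-dimensional manifold $N$. Its cotangent lift, composed with
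$(q,p)\mapsto(q,-p)$, is an involution $\rho$ of $T^*N$ that reverses the sign of
$\lambda=p\,dq$. The fixed point set $L$ of $\rho$ is the conormal bundle of
$\mathrm{Fix}(f)$. It is Lagrangian, $\lambda$ vanishes on it, and the Liouville
field $Y=p\,\partial_p$ is tangent to it.

Let $\Sigma\subset T^*N$ be a $\rho$-invariant fiberwise starshaped hypersurface,
so that $Y$ is transverse to $\Sigma$. Denote by $\xi$, $R$ and $\phi^t$ the
contact structure, Reeb field and Reeb flow of $\lambda|_\Sigma$, and by $\LL$ the
Legendrian $L\cap\Sigma$. Along $\Sigma$ and $\LL$, respectively, we have
\begin{equation}\label{eq:split}
T(T^*N)=\xi\oplus\R R\oplus\R Y,\qquad TL=T\LL\oplus\R Y .
\end{equation}

A \emph{chord} $(c,\eta)$ is a Reeb trajectory $c\colon[0,\eta]\to\Sigma$,
$\eta>0$, with both ends on $\LL$. We often omit $\eta$. The chord is
\emph{non-degenerate} if $D\phi^\eta(T_{c(0)}\LL)\cap T_{c(\eta)}\LL=0$. Since
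$\rho\phi^t=\phi^{-t}\rho$, every $z\in\LL$ satisfies
\[
\phi^t(z)\in\LL\iff\phi^{2t}(z)=z .
\]
Hence $c$ extends to a \emph{symmetric periodic orbit} $x_c(t)=\phi^t(c(0))$ of
period $2\eta$. If $2\ell$ is its minimal period, then $x_c$ meets $\LL$
exactly at the times in $\ell\Z$, and so in exactly two points, $c(0)$ and
$c(\ell)$. We call the integer $m=\eta/\ell$ the \emph{multiplicity} of $c$, and
call $c$ and $x_c$ \emph{simple} if $m=1$. In general $c$ is the $m$-fold cover
$\mathfrak c^m$ of the simple chord $\mathfrak c=c|_{[0,\ell]}$. The reflected
chord $\bar c(t)=\rho(c(\eta-t))=x_c(\eta+t)$ differs from $c$ if and only if $m$
is odd. Two periodic orbits are \emph{geometrically distinct} if their images
differ.

Along any Reeb trajectory $c$ starting on $\LL$ we have the Lagrangian subspaces
\begin{equation}\label{eq:E}
E(t)=D\phi^t(T_{c(0)}\LL)\oplus\R R(c(t))\subset T_{c(t)}(T^*N).
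\end{equation}
For a chord, take a symplectic trivialization of $c^*T(T^*N)$ that maps $TL$ at
both ends to a fixed Lagrangian subspace $\Lambda\subset\R^{2n}$. The
\emph{index} of $c$ is
\[
\mu(c)=\mu_{\RS}(E,\Lambda)-\tfrac{n-1}{2},
\]
where $\mu_{\RS}$ is the Maslov index of Robbin and Salamon \cite{RS}. By
\eqref{eq:split} and the product axiom, $\mu_{\RS}(E,\Lambda)$ is the usual
index of the path $D\phi^t(T_{c(0)}\LL)$ in $\xi$. In \cite{KKK} the
trivialization is normalized to preserve the vertical distribution, as in
\cite{APS}. All we use about this normalization is that it is stable: a small
perturbation of the trivialization along $c$, again mapping $TL$ to $\Lambda$ at
the ends, computes the index of a nearby chord.

\subsection{Bifurcations}
Let $F_\tau$, $\tau\in(-\epsilon,\epsilon)$, be a smooth family of
$\rho$-invariant Hamiltonians whose zero sets $\Sigma_\tau$ are regular and
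fiberwise starshaped. Objects belonging to $\Sigma_\tau$ carry the subscript
$\tau$. Let $\CC$ be the space of all chords on all the $\Sigma_\tau$,
topologized by $(\tau,c(0),\eta)$. Convergence in $\CC$ implies smooth
convergence of the chords and of their periodic orbits.

Let $(c_\tau,\eta_\tau)$ be a smooth family of chords on $\Sigma_\tau$, and let
$m$ be the multiplicity of $c_0$. We allow two kinds of families:
\begin{equation}\label{eq:kind}
c_0\ne\bar c_0,\qquad\text{or}\qquad
\text{every $c_\tau$ has multiplicity $m$.}
\end{equation}
The first is the case of the $\Z_2$-pairs of \cite{KKK}; see Remark
\ref{rmk:compare}. The second adds the even covers of a family of simple chords.

Given open sets $U_1\supset\im(x_{c_0})$ in $T^*N$ and $U_2\ni\eta_0$ in $\R$,
say that a chord is \emph{in} $U=U_1\times U_2$ if its image lies in $U_1$ and
its length in $U_2$. The sub-family $\{c_\tau\}_{\tau\le0}$ is \emph{uniformly
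isolated} by $U$ if, for every $\tau\le0$, all chords of $\Sigma_\tau$ in $U$ lie
on the orbit $x_{c_\tau}$. This is implied by \cite[Definition~3.8]{KKK}.

\begin{theorem}[{cf.\ \cite[Theorem~2.1]{KKK}}]\label{thm:main}
Assume the following about a family $(c_\tau,\eta_\tau)$ as above.
\begin{itemize}
\item The sub-family $\{c_\tau\}_{\tau\le0}$ is uniformly isolated by $U$.
\item The chord $c_\tau$ is non-degenerate for $\tau\ne0$.
\item Its index is $k$ for $\tau<0$ and $k+p$ for $\tau>0$, where $p\ne0$.
\end{itemize}
Then there is $\delta\in(0,\epsilon)$ with the following properties.
\begin{enumerate}
\item For every $\tau\in(0,\delta)$ there is a chord $(d_\tau,\sigma_\tau)$ on
$\Sigma_\tau$ whose symmetric periodic orbit $x_{d_\tau}$ is geometrically
distinct from $x_{c_\tau}$, and $(d_\tau,\sigma_\tau)\to(c_0,\eta_0)$ as
$\tau\to0^+$.
\item Suppose that $c_\tau=\mathfrak c_\tau^m$ with $\mathfrak c_\tau$ simple for
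all $\tau$, and that $\mathfrak c_0^j$ is non-degenerate for $1\le j<m$. Then
the orbits $x_{d_\tau}$ are simple.
\item Let $\delta_0\in(0,\delta]$, and suppose that all chords of $\Sigma_\tau$
in $U$ are non-degenerate for $\tau\in(0,\delta_0)$. Then there are two smooth
families of chords $d_\tau\ne d'_\tau$, $\tau\in(0,\delta_0)$, both with the
properties in \textup{(1)} and \textup{(2)}, such that
\[
\mu(d_\tau)=k,\qquad \mu(d'_\tau)\in\{k+p-1,\,k+p+1\}.
\]
If $c_0\ne\bar c_0$, then $x_{d_\tau}$ and $x_{d'_\tau}$ are geometrically
distinct.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:compare}
Theorem \ref{thm:main} contains \cite[Theorem~2.1]{KKK}. That theorem concerns
pairs $\{c_\tau,\bar c_\tau\}$, and uniform isolation enters its proof as the
statement that for $\tau\le0$ these are the only chords in $U$. This forces
$c_0\ne\bar c_0$. Indeed, if $m$ is even, the chord of length $\eta_0$ starting
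at the other point of $\im(x_{c_0})\cap\LL_0$ is a further chord in $U$. With our
weaker notion of isolation even covers are admitted too. For them everything
remains true except the geometric distinctness of $x_{d_\tau}$ and $x_{d'_\tau}$,
which can fail, as Section \ref{sec:example} shows. Unlike \cite{KKK}, we do not
assume in (3) that $\Sigma_\tau$ is compact.
\end{remark}

\subsection{Outline of the proof}
In Sections \ref{sec:gen} and \ref{sec:index} we identify the chords near $c_0$
with the critical points of functions $S_\tau$ on a ball, in such a way that
$\mu$ is the Morse index plus a constant. In Section \ref{sec:morse} we show that
the $S_\tau$ all obey the Morse inequalities of one fixed pair of spaces. A
negative value of $\tau$ shows that this pair has the homology of a single cell,
of the dimension that corresponds to the index $k$. For positive $\tau$ the
inequalities then demand a chord of index $k$, and another chord to cancel
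$c_\tau$. Section \ref{sec:proof} passes from chords to periodic orbits.

\subsection{Example: period doubling}\label{sec:example}
This example is not used in the proof. It is a reversible model of the period
doubling in Meyer's classification \cite{Meyer}, and it shows that the condition
$c_0\ne\bar c_0$ in the last sentence of Theorem \ref{thm:main} is needed.

Let $f$ be the reflection of $S^2$ in the equator. Take an invariant metric for
which a neighborhood of a great circle through the poles is a flat cylinder, with
coordinates $(q_1,q_2)\in\R/\Z\times(-1,1)$ and $f(q_1,q_2)=(-q_1,q_2)$. Put
$z=q_2+ip_2$ and $\zeta=e^{i\pi q_1}z=u+iy$. Near the circle $\{z=0,\,p_1=1\}$
define $\Sigma_\tau$ by
\[
p_1-1+\tfrac\pi2|z|^2+\tfrac12y^2+\tfrac14u^4-\tfrac\tau2u^2=0 .
\]
The left side is even in $\zeta$, hence $1$-periodic in $q_1$, and it is
invariant under $\rho(q_1,p_1,z)=(-q_1,p_1,\bar z)$. Both this hypersurface and
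the unit cosphere bundle are graphs $p_1=1+O(|z|^2)$ near the circle. A cut-off
in $|z|$ at a small scale therefore joins them to a compact, invariant, fiberwise
starshaped hypersurface. With $q_1$ as time, the flow near the circle is
\[
\dot u=y,\qquad \dot y=\tau u-u^3,
\]
and $L$ is given by $y=0$ at $q_1\in\Z$ and by $u=0$ at $q_1\in\frac12+\Z$.

Let $c_\tau$ be the chord $\zeta=0$, $q_1\in[0,1]$. It has multiplicity two. Let
$U_1$ be a thin tube around it, let $U_2=(\frac34,\frac54)$, and let $|\tau|$ be
small. A chord in $U$ extends to a small $2$-periodic solution. Then $y$ has mean
zero and $\int\dot y^2=\int(3u^2-\tau)y^2$, so $y=0$ by Wirtinger's inequality.
Thus $\zeta=0$, or else $\tau>0$ and $\zeta=\pm\sqrt\tau$. In particular the
family is uniformly isolated for $\tau\le0$.

The linearized equation is $\ddot a=(\tau-3u^2)a$ on an interval of length one.
The boundary conditions are of Neumann type for chords starting at $q_1=0$, and
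of Dirichlet type for the chord starting at $q_1=\frac12$. Hence all chords in
$U$ are non-degenerate for $\tau\ne0$. Along $c_\tau$ the solution with
$(a,\dot a)(0)=(1,0)$ has $\dot a(1)=\tau+O(\tau^2)$, so the index jumps by one
at $\tau=0$. All the hypotheses of (3) hold, and the new chords are
$\zeta=\pm\sqrt\tau$. They are the two halves of the single periodic orbit
$z=\sqrt\tau\,e^{-i\pi q_1}$.

\section{Generating functions and Morse theory}

\subsection{Chords as critical points}\label{sec:gen}
In this subsection and the next, $(c_0,\eta_0)$ is any chord on $\Sigma_0$.

\begin{lemma}\label{lem:gen}
There are an open interval $I\ni0$, a closed ball $B\subset\R^n$ centered at $0$,
a smooth family of functions $S_\tau$ defined near $B$ with $S_\tau(0)=0$, and a
smooth family of Reeb trajectories $\gamma_{\tau,v}$ on $\Sigma_\tau$ starting on
$\LL_\tau$, where $(\tau,v)\in I\times B$ and $\gamma_{0,0}=c_0$, such that the
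following hold.
\begin{enumerate}
\item The trajectory $\gamma_{\tau,v}$ is a chord if and only if $dS_\tau(v)=0$.
The map $(\tau,v)\mapsto\gamma_{\tau,v}$ is a homeomorphism from the set of these
critical points onto a neighborhood of $c_0$ in $\CC$.
\item Such a chord is non-degenerate if and only if $\Hess S_\tau(v)$ is
invertible.
\end{enumerate}
Both $I$ and $B$ may be shrunk at will.
\end{lemma}

\begin{proof}
Since $Y$ is tangent to $L$ and transverse to $\Sigma_\tau$, zero is a regular
value of $F_\tau|_L$. So there is a smooth family of local parametrizations
$\iota_\tau$ of $\LL_\tau$, defined near $0\in\R^{n-1}$, with
$\iota_0(0)=c_0(0)$. For $(\tau,u,t)$ near $(0,0,\eta_0)$ put
\[
\Phi_\tau(u,t)=\phi_\tau^t(\iota_\tau(u))\in\Sigma_\tau .
\]
The image of $D\Phi_\tau$ is the Lagrangian subspace $E(t)$ of \eqref{eq:E}, so
$\Phi_\tau$ is a Lagrangian immersion. The trajectory of length $t$ starting at
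$\iota_\tau(u)$ is a chord exactly when $\Phi_\tau(u,t)\in L$.

Choose Darboux coordinates $(v,w)\in\R^n\times\R^n$ centered at $c_0(\eta_0)$ in
which $L=\{w=0\}$. Any two Lagrangian subspaces have a common Lagrangian
complement. After a linear symplectic change preserving $\{w=0\}$, we may
therefore assume that $\{v=0\}$ is transverse to the image of
$D\Phi_0(0,\eta_0)$. By the inverse function theorem, $\tau$ and
$v=v(\Phi_\tau(u,t))$ then serve as coordinates in place of $(\tau,u,t)$, on a
neighborhood of some $I\times B$. Let $\gamma_{\tau,v}$ be the trajectory with
these coordinates. For fixed $\tau$ the endpoints form a Lagrangian graph over a
ball, which is the graph of $dS_\tau$ for a unique $S_\tau$ with $S_\tau(0)=0$.
Thus $\gamma_{\tau,v}$ ends at $(v,dS_\tau(v))$, and (1) follows.

At this endpoint $E$ is the graph of $\Hess S_\tau(v)$. For a chord $(c,\eta)$ in
the family, \eqref{eq:split} therefore gives
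\[
\ker\Hess S_\tau(v)\cong E(\eta)\cap T_{c(\eta)}L
=D\phi_\tau^\eta(T_{c(0)}\LL_\tau)\cap T_{c(\eta)}\LL_\tau ,
\]
which proves (2).
\end{proof}

\subsection{The index}\label{sec:index}
We use the following properties of $\mu_{\RS}(\,\cdot\,,\Lambda)$ from
\cite[Theorem~2.3]{RS}. It is additive under catenation. It is invariant under
homotopies with fixed ends, and under applying one symplectic matrix to both
arguments. It vanishes on a path that meets $\Lambda$ in constant dimension.
Finally, relative to $\R^n\times\{0\}$, the path of graphs of symmetric matrices
$A_r$, $r\in[0,1]$, has index $\frac12(\sign A_1-\sign A_0)$, up to an overall
sign fixed by conventions.

\begin{lemma}\label{lem:index}
After shrinking $I$ and $B$, and possibly replacing the whole family $S_\tau$ by
$-S_\tau$, there is a constant $\kappa$ such that
\[
\mu(\gamma_{\tau,v})=\ind(v;S_\tau)+\kappa
\]
for every $\tau\in I$ and every non-degenerate critical point $v\in B$ of
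$S_\tau$. Here $\ind$ denotes the Morse index.
\end{lemma}

\begin{proof}
Rescale all trajectories to the time interval $s\in[0,1]$. Near $c_0(0)$ take a
Darboux chart in which $L=\{w=0\}$, and near $c_0(\eta_0)$ take the chart of
Lemma \ref{lem:gen}. Since $I\times B$ is contractible, the trivialization along
$c_0$ extends to a family of symplectic trivializations along the
$\gamma_{\tau,v}$ whose matrices at $s=0$ and at $s=1$ are constant in these
charts. For small $I$ and $B$ they compute the indices of all chords in the
family. The spaces \eqref{eq:E} now form a continuous family $E(\tau,v,s)$ of
Lagrangian subspaces of $\R^{2n}$.

Join two non-degenerate critical points by a path $(\tau_r,v_r)$, $r\in[0,1]$, in
$I\times B$, and consider $E(\tau_r,v_r,s)$ on the square $(r,s)\in[0,1]^2$. The
boundary loop has index zero. The sides $r=0$ and $r=1$ give the indices of the
two chords, both shifted by $\frac{n-1}2$. The side $s=0$ contributes nothing,
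because there $E\cap TL=T\LL_{\tau_r}$ has constant dimension. On the side $s=1$,
read in the chart, $E$ is the graph of $A_r=\Hess S_{\tau_r}(v_r)$ and $\Lambda$
is $\R^n\times\{0\}$. Since $\sign=n-2\ind$ for invertible symmetric matrices, we
obtain
\[
\mu(\gamma_{\tau_1,v_1})-\mu(\gamma_{\tau_0,v_0})
=\pm\bigl(\ind(v_1;S_{\tau_1})-\ind(v_0;S_{\tau_0})\bigr),
\]
with a sign that does not depend on the two points. Passing to $-S_\tau$ reverses
this sign and does not affect the statement of Lemma \ref{lem:gen}.
\end{proof}

\subsection{Local Morse inequalities}\label{sec:morse}
We recall the Morse inequalities; see \cite[\S\S3 and 5]{Milnor} or
\cite[Chapter~I, \S4]{Chang}. Let $h\colon\R^n\to\R$ be smooth and proper, let
$\pm a$ be regular values, and suppose that the critical points in
$\{|h|\le a\}$ are non-degenerate. Summing over these points, one has
\begin{equation}\label{eq:morse}
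\sum_v T^{\ind(v)}=P(T)+(1+T)A(T),
\end{equation}
where $P$ is the $\Z_2$-Poincar\'e polynomial of the pair
$(\{h\le a\},\{h\le-a\})$, and $A$ is a polynomial with non-negative integer
coefficients.

\begin{proposition}\label{prop:morse}
Let $S_\tau$ be a smooth family of functions defined near a closed ball
$B\subset\R^n$ centered at $0$. Suppose that $S_0(0)=0$ and that $0$ is the only
critical point of $S_0$ in $B$.
\begin{enumerate}
\item The critical points of $S_\tau$ in $B$ tend uniformly to $0$ as $\tau\to0$.
\item There are $\delta>0$ and a polynomial $P$ with non-negative integer
coefficients such that, whenever $|\tau|<\delta$ and the critical points of
$S_\tau$ in $B$ are non-degenerate, they satisfy \eqref{eq:morse} with this $P$
and some $A=A_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from the compactness of $B$.

For (2), we first extend $S_0$ to $\R^n$. Let $g$ be a compactly supported smooth
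function equal to $S_0$ near $B$. Let $\psi\ge0$ be a smooth proper function on
$\R^n$ with zero set $B$. By Sard's theorem, $-g/\psi$ has a regular value $b>0$
on $\R^n\setminus B$. Put $G=g+b\psi$. This function is proper, and on $B$ we
have $G=S_0$ and $dG=dS_0$. At a zero of $G$ outside $B$ we have
$dG=\psi\,d(g/\psi)\ne0$. So the critical points of $G$ other than $0$ form a
closed set on which $G$ does not vanish. By properness there is $a>0$ such that
$0$ is the only critical point of $G$ in the compact set $W=\{|G|\le a\}$.

Now let $\chi$ be a cut-off function supported in the interior of $B$ and in
$\{|G|<a\}$, and equal to $1$ on an open neighborhood $O$ of $0$. Put
\[
G_\tau=G+\chi\,(S_\tau-S_0).
\]
For small $|\tau|$ we have $|G_\tau|<a$ on $\supp\chi$. Hence $G_\tau$ and $G$
have the same sublevel sets at $a$ and at $-a$, and $\{|G_\tau|\le a\}=W$. For
small $|\tau|$, moreover, $dG_\tau\ne0$ on the compact set $W\setminus O$, and
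$dS_\tau\ne0$ on $B\setminus O$. Since $G_\tau=S_\tau$ on $O$, the critical points
of $G_\tau$ in $W$ are exactly those of $S_\tau$ in $B$, with the same Hessians.
Apply \eqref{eq:morse} to $h=G_\tau$. The polynomial $P$ is that of
$(\{G\le a\},\{G\le-a\})$, which does not depend on $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to relate chords near $c_0$ to periodic orbits. Recall that $c_0$ has
multiplicity $m$, and write $c_0=\mathfrak c_0^m$.

\begin{lemma}\label{lem:cover}
Every sufficiently small neighborhood $V$ of $c_0$ in $\CC$ has the following
properties.
\begin{enumerate}
\item[(a)] Let $d,e\in V$ lie on the same periodic orbit of the same
$\Sigma_\tau$. If $m$ is odd, or if $d$ has multiplicity $m$, then $d=e$.
\item[(b)] Under the hypothesis of Theorem \ref{thm:main}\,\textup{(2)}, every
chord of $\Sigma_\tau$ in $V$ other than $c_\tau$ is simple.
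\end{enumerate}
\end{lemma}

\begin{proof}
If a property fails, there is a sequence of counterexamples $(d_\nu,\sigma_\nu)$
on $\Sigma_{\tau_\nu}$ converging to $c_0$. As $R_0(c_0(0))\ne0$, the minimal
periods of the $x_{d_\nu}$ are bounded away from zero. Passing to a subsequence,
we may thus assume that all $d_\nu$ have the same multiplicity $j$. The simple
chords $d_\nu|_{[0,\sigma_\nu/j]}$ converge to $c_0|_{[0,\eta_0/j]}$, which is
therefore a chord. So $j$ divides $m$, and this limit is $\mathfrak c_0^{m/j}$.

(a) Let $e_\nu\to c_0$ lie on $x_{d_\nu}$. Then $e_\nu(0)$ is either $d_\nu(0)$
or $d_\nu(\sigma_\nu/j)$. Under either hypothesis $m/j$ is odd, so the latter
point converges to $c_0(\eta_0/m)\ne c_0(0)$. Hence $e_\nu(0)=d_\nu(0)$ for large
$\nu$. The lengths of $e_\nu$ and $d_\nu$ differ by a multiple of $\sigma_\nu/j$,
and the difference tends to zero. So $e_\nu=d_\nu$ for large $\nu$, a
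contradiction.

(b) Here $j\ge2$, so $\mathfrak c_0^{m/j}$ is non-degenerate. By Lemma
\ref{lem:gen} and the implicit function theorem, $\Sigma_\tau$ carries only one
chord near it for small $|\tau|$. Both $d_\nu|_{[0,\sigma_\nu/j]}$ and
$\mathfrak c_{\tau_\nu}^{m/j}$ converge to it, so they agree for large $\nu$.
Taking $j$-fold covers gives $d_\nu=c_{\tau_\nu}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V$ as in Lemma \ref{lem:cover} and so small that all its chords are in $U$.
Choose $I$ and $B$ in Lemmas \ref{lem:gen} and \ref{lem:index} so that the chords
$\gamma_{\tau,v}$ lie in $V$ and include $c_\tau$ for every $\tau\in I$. Let
$\CC_\tau$ be the set of these chords on $\Sigma_\tau$. We identify it with the
set of critical points of $S_\tau$ in $B$.

By \eqref{eq:kind} and Lemma \ref{lem:cover}\,(a), the only element of
$\CC_\tau$ lying on $x_{c_\tau}$ is $c_\tau$. Uniform isolation therefore gives
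$\CC_\tau=\{c_\tau\}$ for $\tau\le0$. In particular Proposition \ref{prop:morse}
applies. Choose $\delta$ as there, with $(-\delta,\delta)\subset I$ and with no
critical points on $\partial B$ for $|\tau|<\delta$. Multiplying \eqref{eq:morse}
by $T^\kappa$ and absorbing this factor into $P$ and $A_\tau$, we find
\begin{equation}\label{eq:M}
M_\tau(T):=\sum_{d\in\CC_\tau}T^{\mu(d)}=P(T)+(1+T)A_\tau(T)
\end{equation}
whenever $|\tau|<\delta$ and all chords in $\CC_\tau$ are non-degenerate.

For $\tau<0$ the left side is $T^k$. Setting $T=1$ shows that $A_\tau=0$, and so
$P=T^k$. Now let $\tau\in(0,\delta)$, and suppose that all chords in $\CC_\tau$
are non-degenerate. The chord $c_\tau$ contributes $T^{k+p}$ to $M_\tau$. Since
$p\ne0$, one of $T^{k+p-1}$ and $T^{k+p}$ must occur in $A_\tau$. Hence, for one
choice of the sign, we have coefficient by coefficient
\begin{equation}\label{eq:three}
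M_\tau(T)\ge T^k+T^{k+p}+T^{k+p\pm1}.
\end{equation}

\emph{Assertions \textup{(1)} and \textup{(2)}.} Let $\tau\in(0,\delta)$. If
$\CC_\tau=\{c_\tau\}$, then all its chords are non-degenerate, and
\eqref{eq:three} gives three of them, which is absurd. So there is
$d_\tau\in\CC_\tau\setminus\{c_\tau\}$. For any such choice, $d_\tau$ does not
lie on $x_{c_\tau}$, as we saw above. It tends to $c_0$ as $\tau\to0^+$ by
Proposition \ref{prop:morse}\,(1). Under the hypothesis of (2) it is simple by
Lemma \ref{lem:cover}\,(b).

\emph{Assertion \textup{(3)}.} Consider
\[
Z=\{(\tau,v)\in(0,\delta_0)\times B\mid dS_\tau(v)=0\}.
\]
The projection $Z\to(0,\delta_0)$ is proper because $B$ is compact. It is a local
diffeomorphism because the critical points are non-degenerate and interior to
$B$. So it is a finite covering of an interval, that is, $Z$ is a finite disjoint
union of smooth graphs over $(0,\delta_0)$. The index is constant on each graph,
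and one of them is the family $c_\tau$. By \eqref{eq:three} at any one value of
$\tau$, there are two further graphs $d_\tau$ and $d'_\tau$, of indices $k$ and
$k+p\pm1$. If these two numbers coincide, the coefficient of $T^k$ in
\eqref{eq:three} is two, so the graphs can still be chosen different. Both have
the properties in (1) and (2) by the preceding paragraph. Finally, if
$c_0\ne\bar c_0$, then $m$ is odd, and $x_{d_\tau}$ and $x_{d'_\tau}$ are
geometrically distinct by Lemma \ref{lem:cover}\,(a).
\end{proof}

\begin{remark}
The other two scenarios of \cite{KKK} can be read off from \eqref{eq:M}, which
only requires $c_0$ to be isolated on $\Sigma_0$. Setting $T=1$ shows that
$\#\CC_\tau$ has the same parity for all small $\tau$ at which its chords are
non-degenerate. In \cite[Theorem~2.6]{KKK} there are two chords for $\tau<0$, so
$c_\tau$ cannot be alone for $\tau>0$. In \cite[Theorem~2.7]{KKK} there are none
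for $\tau>0$, so $c_\tau$ cannot be alone for $\tau<0$. Convergence, simplicity
and smooth families are then obtained as above.
\end{remark}

\end{document}
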